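# Round Complexity Dichotomies for Subgraph Detection in the CONGEST Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many rounds an $n$-node network needs to decide whether it contains a fixed connected graph $H$. Polynomial lower bounds for this problem in the CONGEST model were known for cycles, cliques, and several further families, but there was no classification of all patterns.

Call a graph *triangular* if it is chordal and contains no $K_4$. We prove the following.

- Every non-triangular pattern requires $n^{\Omega(1)}$ rounds, even for randomized algorithms on networks of constant diameter.
- Two-party reductions across a cut yield a superconstant lower bound if and only if $H$ is not triangular.
- $H$ can be detected in $O(1)$ rounds if and only if it is a tree. Every other pattern requires $\Omega(\log n/\log\log n)$ rounds.
- For deterministic broadcast algorithms, trees take $O(1)$ rounds and every other pattern takes $n^{\Omega(1)}$ rounds.

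Every triangular pattern with a cycle lies between two triangle problems: detecting a triangle, and deciding for each edge whether it lies in one.

## 1 Introduction

It is often useful for a network to know whether it contains a given small graph, called a *pattern*. Triangle-free networks, for example, admit better distributed coloring algorithms [PS15]. We write $C_\ell$ for the cycle of length $\ell$, $K_s$ for the clique on $s$ vertices, and $K_{s,t}$ for the complete bipartite graph. A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*.

With unbounded messages, every connected pattern can be detected in constantly many rounds. With $O(\log n)$-bit messages, the cost depends heavily on the pattern. Trees take $O(1)$ rounds [EFF+17, KR17]. Even cycles and cliques on at least four vertices need $\widetilde\Omega(\sqrt n)$ rounds [DKO14, KR17, CK20], and odd cycles of length at least five need $\widetilde\Omega(n)$ rounds [DKO14]. Gonen and Oshman [GO17] extended such bounds to two large classes of patterns.

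All these lower bounds split the network between two players and use communication complexity. That method fails for the triangle [ACKL20, FGKO18], whose complexity lies between $\Omega(\log n/\log\log n)$ [DW26] and $\widetilde O(n^{1/3})$ [CPSZ21]. Moreover, a polynomial lower bound for the triangle would imply new circuit lower bounds [EFF+22]. One might expect the known techniques to cover every pattern containing a longer cycle. This leads to two questions.

> **Question 1.** Which patterns require polynomially many rounds? In particular, for which patterns can a two-party reduction prove this?
>
> **Question 2.** Can any pattern other than a tree be detected in constantly many rounds?

We first fix the problem and the model.

**Definition 1 (Problem: Pattern Detection).** Let $H$ be a fixed connected graph. In $\mathrm{Sub}(H)$, some node must accept if the network contains $H$ as a subgraph, and no node may accept otherwise.

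**Definition 2 (CONGEST Model).** The $n$ nodes of a graph have identifiers $1,\dots,n$. Each knows $n$, its own identifier, and those of its neighbors. In each round, a node may send $O(\log n)$ bits to each neighbor. In the *broadcast* variant, it sends the same message to all neighbors. Randomized algorithms may use shared randomness and must be correct with probability at least $2/3$.

Call a graph *triangular* if it has no hole and no $K_4$. The connected triangular graphs are those built from single edges and triangles by repeatedly gluing along a vertex or an edge. Table 1 summarizes the classification.

| Pattern $H$ | Randomized CONGEST | Deterministic broadcast | Two-party reductions | Reference |
|---|---|---|---|---|
| tree | $O(1)$ | $O(1)$ | give no bound | [EFF+17, KR17] |
| triangular, not a tree | $\Omega(\log n/\log\log n)$ | at least $n^{1/2-o(1)}$ | give no bound | Theorem 14 |
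| not triangular | $n^{\Omega(1)}$ | $n^{\Omega(1)}$ | give $n^{\Omega(1)}$ | Theorem 3 |

*Table 1. Round bounds for $\mathrm{Sub}(H)$. Hidden constants depend on $H$. "No bound" means no superconstant bound.*

This answers Question 2 and the second part of Question 1. The two-party method turns out to fail for many patterns with long cycles, the smallest being $K_4$ minus an edge.

The first part of Question 1 is answered completely for deterministic broadcast algorithms. For general algorithms it is answered outside the middle row, which contains the triangle itself. We do not decide whether those patterns need polynomially many rounds. We show that each reduces to finding the edges that lie in triangles.

### 1.1 Our Techniques

To obtain a lower bound, we overlay many copies of $H$ so that every edge crossing the cut serves polynomially many copies. The difficulty is to keep fragments of different copies from forming another copy of $H$. Three ingredients address this.

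1. We extract a *skeleton* from $H$, which is either 3-connected or some $K_{2,t}$.
2. We arrange copies of the skeleton so that any bounded set of vertices sees them glued like a tree. For patterns such as $K_4$, the shared edges necessarily form cycles, so an ordinary hypergraph of large girth does not suffice. We use cosets in a matrix group of bounded dimension.
3. We restore the rest of $H$. A lexicographic counting argument shows that replicating these remaining parts creates no new copy.

### 1.2 Related Work

The closest work is that of Gonen and Oshman [GO17]. They show that a lower bound for a 2-connected pattern survives when its vertices are replaced by connected graphs. Lemma 12 is a version of this step. They also treat cycles whose edges are replaced by graphs satisfying certain constraints. Fischer et al. [FGKO18] give patterns that need nearly quadratically many rounds. See [CH21] for a survey and [LM21, Ewa26] for induced patterns.

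Shih et al. [STTW26] classify patterns in the streaming model, where the cut size plays no role. Our Definition 4 is a variant of their $H$-gadgets with a vertex partition. Like them, we exclude unwanted copies by counting substructures that an embedding must preserve.

Otto [Ott12] constructs finite, locally acyclic hypergraphs from groups without short coset cycles, and Appendix B uses a variant of his notion. Retractions were used to obtain finite quotients by Boler and Evans [BE73], and to build finite locally chordal complexes by Januszkiewicz and Świątkowski [JS06]. We need a polynomial size bound, so we give a full construction for our case.

## 2 Notation

Graphs are finite and simple, and a 2-connected graph has at least three vertices. Throughout, $H$ is connected and $h=|V(H)|$. A graph is *$H$-free* if it has no subgraph isomorphic to $H$. The *shadow* of a hypergraph is the graph joining two vertices whenever they lie in a common hyperedge. Appendix A states the known results we use.

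## 3 Non-Triangular Patterns

**Theorem 3.** *If $H$ contains a hole or a $K_4$, then there is $c>0$ such that every randomized CONGEST algorithm for $\mathrm{Sub}(H)$ needs $\Omega(n^c)$ rounds. This holds on networks of diameter at most $2h+1$, and also for detecting an induced copy of $H$.*

We define the required gadgets, derive the lower bound from them in Section 3.1, and construct them in Section 3.2.

**Definition 4 ($H$-gadget).** Let $G$ be a graph with a vertex partition $(V_A,V_B)$ crossed by at most $s$ edges. Let $E_1,\dots,E_M$ be disjoint edge sets inside $V_A$, and let $E'_1,\dots,E'_M$ be disjoint edge sets inside $V_B$. For $x,y\subseteq[M]$, obtain $G_{x,y}$ by deleting $E_i$ for $i\notin x$ and $E_i'$ for $i\notin y$. We call $G$ an *$H$-gadget with parameters $(M,s)$* if:

- $G_{x,y}$ contains an induced copy of $H$ whenever $x\cap y\ne\emptyset$;
- $G_{x,y}$ is $H$-free whenever $x\cap y=\emptyset$.

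### 3.1 Round Lower Bounds for Sub(H)

**Lemma 5.** *An $n$-vertex $H$-gadget with parameters $(M,s)$, with $M$ sufficiently large, implies a lower bound of $\Omega(M/(s\log n))$ rounds for detecting $H$, induced or not.*

*Proof.* Alice holds $x$ and simulates the nodes of $V_A$ in $G_{x,y}$. Bob holds $y$ and simulates $V_B$. An $r$-round algorithm costs them $O(rs\log n)$ bits, plus two bits to report acceptance. It decides whether $x\cap y=\emptyset$, which needs $\Omega(M)$ bits. ∎

### 3.2 Existence of H-Gadgets

Holes and copies of $K_4$ are 2-connected, so some block $B$ of $H$ is 2-connected and not triangular. We first treat $B$ and then add the other blocks.

***The 2-connected case.*** We begin by isolating the part of $B$ that makes it hard.

**Definition 6 (skeleton).** A 2-connected graph $K$ with $V(K)\subseteq V(B)$ is a *skeleton* of a 2-connected graph $B$ if $E(B)$ can be partitioned into connected subgraphs $B_e$, one for each $e\in E(K)$, such that:

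- $V(B_e)\cap V(K)$ consists of the two ends of $e$;
- each vertex outside $V(K)$ lies in exactly one $B_e$.

We call $B_e$ a *piece*. Its vertices other than the two ends are *inner*.

Every 2-connected graph is its own skeleton. A skeleton of a skeleton of $B$ is a skeleton of $B$, by taking unions of pieces.

**Lemma 7.** *Let $K$ have the fewest edges among the non-triangular skeletons of $B$. Then $K$ is 3-connected or $K=K_{2,t}$ for some $t\ge2$.*

*Proof.* The graph $K$ has at least four vertices. Suppose $K-\{u,v\}$ has components $Y_1,\dots,Y_t$ with $t\ge2$. Put $D_i=K[Y_i\cup\{u,v\}]$. Then $D_i+uv$ is a skeleton of $K$, in which the piece of $uv$ consists of all edges not incident with $Y_i$. It has fewer edges than $K$, so it is triangular.

If $uv\in E(K)$, every hole or $K_4$ of $K$ lies in a single $D_i$, which is impossible. Hence $uv\notin E(K)$.

A shortest cycle through $uv$ in $D_i+uv$ has no chord, so it is a triangle $uvw_i$. We claim that $w_i$ separates $u$ from $v$ in $D_i$. Otherwise, the same argument in $(D_i+uv)-w_i$ gives a second triangle $uvw'$. Take a shortest $w_i$–$w'$ path in $Y_i$. Both $u$ and $v$ are adjacent to its ends. Since $D_i+uv$ has no hole, they are adjacent to all its vertices. Its first edge then forms a $K_4$ with $u$ and $v$, a contradiction.

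Every component of $D_i-w_i$ contains $u$ or $v$, since $K$ is 2-connected. Thus $D_i$ splits into a piece with ends $u,w_i$ and a piece with ends $w_i,v$. So $K_{2,t}$ is a skeleton of $K$. It has a hole, and minimality gives $K=K_{2,t}$. ∎

For any skeleton $K$ of $B$, a *$K$-partite graph* is a graph $\Gamma$ with a homomorphism to $K$. The image of a vertex or edge is its *type*. We form $\Gamma^B$ by replacing each edge of type $e$ by a fresh copy of $B_e$, matching the ends by type. These copies are also called pieces, and two of them share at most one vertex. There is a natural projection $\Gamma^B\to B$.

The next lemma says that replicating the pieces cannot compensate for a missing skeleton. It holds for every skeleton of every 2-connected graph.

**Lemma 8.** *Let $\mathcal O$ be a family of subsets of $V(B)$ with $V(K)\in\mathcal O$. Let $\mathcal O'$ be a family of subsets of $V(\Gamma^B)$, each of which lies in one piece and projects onto a member of $\mathcal O$. Then no embedding of $B$ into $\Gamma^B$ maps every member of $\mathcal O$ to a member of $\mathcal O'$.*

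*Proof.* Obtain $B^+$ from $B$, and $\Gamma^+$ from $\Gamma^B$, by making each member of the corresponding family a clique. In either graph, let $w(f)$ be the number of members containing both ends of the edge $f$. Let $\delta(e,f)$ be the length of a shortest cycle through $e$ and $f$, with $\delta(e,e)=0$. The *profile* of $e$ is the sequence
$$N_r(e)=\sum_{f:\,\delta(e,f)\le r}w(f),\qquad r=0,1,2,\dots$$

We show that each edge $e'$ of $\Gamma^+$ has a lexicographically smaller profile than its projection $e$. Both ends of $e'$ lie in one piece $P$, a copy of some $B_g$. A member of $\mathcal O'$ containing two vertices of $P$ lies in $P$. Hence the projection embeds $\Gamma^+[V(P)]$ into $B^+$ without decreasing weights.

Since $V(K)\in\mathcal O$, the pair $g$ is an edge of $B^+$. Put $r_0=\delta(e,g)$, which is finite because $B^+$ is 2-connected. We claim that every cycle through $e'$ that leaves $V(P)$ is longer than $r_0$. This is clear if $e=g$. Otherwise, such a cycle consists of a path through $e'$ inside $V(P)$ between the ends of $P$, and an outside path with at least two edges. The projection of the first path, together with $g$, is a shorter cycle through $e$ and $g$. This proves the claim.

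It follows that $N_r(e')\le N_r(e)$ for all $r\le r_0$. The inequality is strict at $r_0$, because $V(K)$ contributes to $w(g)$ and is not contained in $B_g$.

Now take an edge of $B^+$ with lexicographically largest profile. An embedding as in the statement embeds $B^+$ into $\Gamma^+$ and decreases no entry of any profile. The image of this edge therefore contradicts what we just proved. ∎

From now on, fix $K$ as in Lemma 7, and put $k=|V(K)|$. Choose disjoint edges $ab$ and $cd$ of $K$. An edge of $K$ is *shared* if exactly one of its ends is in $\{a,b\}$. Appendix B proves the following.

**Proposition 9.** *There is a constant $D=D(K,h)$ such that, for every prime $q$, there is a $k$-partite $k$-uniform hypergraph with parts indexed by $V(K)$ and with $1\le M\le q^D$ hyperedges, satisfying:*

1. *Two vertices of types $u,v$ in a common hyperedge lie together in exactly $q$ hyperedges if $uv$ is a shared edge, and in exactly one otherwise.*
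2. *Every triangle of the shadow lies in a hyperedge.*
3. *The shadow has no hole of length at most $h$.*

The shared edges form a bipartite graph, so any three types include a pair that is not shared. This has two consequences. First, two hyperedges meet in at most two vertices, and if they meet in two, that pair has a shared type. Second, every clique of the shadow lies in a hyperedge. Indeed, a clique on at least three vertices contains a pair lying in a unique hyperedge, and property 2 puts every other vertex of the clique there.

Number the hyperedges $1,\dots,M$. Let $\Gamma$ join two vertices if they lie in a common hyperedge and their types are adjacent in $K$. Each hyperedge induces a copy of $K$, whose edges of types $ab$ and $cd$ belong to no other hyperedge. Obtain $\Gamma_{x,y}$ by deleting the $ab$-edge of hyperedge $i$ when $i\notin x$, and its $cd$-edge when $i\notin y$.

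**Lemma 10.** *Let $F$ be a connected subgraph of $\Gamma_{x,y}$ with at most $h$ vertices. Let $S$ be the shadow induced on $V(F)$, and let $X$ be a maximal clique of $S$.*

1. *Each component of $F-X$ has at most two neighbors in $X$.*
2. *If $F$ has a path between distinct $p,p'\in X$ with no internal vertex in $X$, then $pp'\in E(\Gamma_{x,y})$.*
3. *Two vertices joined by three internally disjoint paths in $F$ are adjacent in $S$.*

*Proof.* The graph $S$ is chordal, so its maximal cliques are the bags of a tree decomposition. Distinct bags lie in distinct hyperedges. Hence adjacent bags meet in at most two vertices, and an intersection of size two has a shared type. Such a pair is an edge of $\Gamma_{x,y}$.

The neighbors in $X$ of a component of $F-X$ all lie in one such intersection. This gives the first two claims. Two nonadjacent vertices of $S$ lie in no common bag, so they are separated by one such intersection. This gives the third. ∎

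**Lemma 11.** *If $x\cap y=\emptyset$, then $\Gamma_{x,y}^B$ is $B$-free.*

*Proof.* In $\Gamma_{x,y}$, every hyperedge induces a proper subgraph of $K$.

Consider a 2-connected subgraph $F'$ of $\Gamma^B_{x,y}$ that is not contained in one piece. Any two of its edges lie on a common cycle. So, within each piece it uses, $F'$ is a union of paths between the two ends. The edges of $\Gamma_{x,y}$ whose pieces are used therefore form a skeleton of $F'$, which we denote by $F$.

**Case 1: $K=K_{2,t}$.** Suppose $F'$ is a copy of $B$. It has more edges than any piece, so $F$ is defined. Since $F$ has a cycle, the chordal graph $S$ of Lemma 10 has a maximal clique $X$ with $|X|\ge3$.

Let $K'$ be the graph on $X$ joining $p,p'$ whenever $F$ has a $p$–$p'$ path with no internal vertex in $X$. It is 2-connected because $F$ is. Each component of $F-X$ has exactly two neighbors in $X$, and we assign it to the piece of that pair. Thus $K'$ is a skeleton of $F$, and hence of $F'\cong B$.

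By Lemma 10, $K'$ is isomorphic to a subgraph of $K_{2,t}$ with fewer edges. It is bipartite and has a cycle, so it has a hole. This contradicts the choice of $K$.

**Case 2: $K$ is 3-connected.** Let $\mathcal O$ consist of the sets of branch vertices of subdivisions of $K$ in $B$. Choosing a path in each piece shows that $V(K)\in\mathcal O$. Define $\mathcal O'$ in the same way for $\Gamma^B_{x,y}$, using subdivisions with at most $h$ vertices. Every embedding of $B$ maps $\mathcal O$ into $\mathcal O'$, so it suffices to verify the hypothesis of Lemma 8.

Let $F'$ be such a subdivision in $\Gamma^B_{x,y}$, with branch set $Z$. Any two vertices of $Z$ are joined by three internally disjoint paths, and every cycle of $F'$ contains at least three vertices of $Z$.

Suppose first that $Z\subseteq V(\Gamma)$. Since $|Z|\ge4$, the skeleton $F$ is defined. Each piece used by $F'$ is traversed along a single path, so $F$ is also a subdivision of $K$ with branch set $Z$. By Lemma 10(3), $Z$ is a clique of the shadow. It has $k$ vertices, so it is a hyperedge. By Lemma 10(2), it spans at least $|E(K)|$ edges of $\Gamma_{x,y}$, a contradiction.

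Thus some vertex of $Z$ is inner in a piece $P$, a copy of some $B_g$. The two ends of $P$ separate it from everything outside $P$, so $Z\subseteq V(P)$. The vertices of $F'$ outside $P$ have degree two. By the observation on cycles, the edges of $F'$ outside $P$ form at most one path, which joins the ends of $P$.

Project the part inside $P$ to $B_g$. Replace the outside path, if present, by a path through the other pieces of $B$. Such a path exists because $K-g$ is connected. The result is a subdivision of $K$ in $B$, so $Z$ projects onto a member of $\mathcal O$. ∎

***The general case.*** Let $B$ be any 2-connected block of $H$. For $v\in V(B)$, let $H_v$ be the component of $H-E(B)$ containing $v$. These components are pairwise disjoint. Given a graph $\Delta$ and a map $V(\Delta)\to V(B)$, form $\Delta^H$ by attaching a fresh copy of $H_v$ at each vertex mapped to $v$, identifying that vertex with the copy of $v$.

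**Lemma 12.** *Suppose $\Delta$ is $B$-free. Let $G$ be the union of $\Delta^H$ and a forest in which distinct vertices of $\Delta^H$ are at distance greater than $h$. Then $G$ is $H$-free.*

*Proof.* Every cycle using a forest edge is longer than $h$. Since $B$ is 2-connected and $\Delta$ is $B$-free, every copy of $B$ in $G$ lies in one attached graph.

For a vertex $z$ of $G$ or $H$, let $N_r(z)$ count the subgraphs isomorphic to $B$ that have a vertex within distance $r$ of $z$. The profile of $z$ is $(N_0(z),N_1(z),\dots)$.

Let $z$ lie in an attached copy of $H_v$, let $\bar z$ be its original in $H$, and put $r_0=\operatorname{dist}_H(\bar z,v)<h$. A path of length at most $r_0$ from $z$ to a vertex of $\Delta^H$ stays in this attached copy. Hence $N_r(z)\le N_r(\bar z)$ for $r\le r_0$. The inequality is strict at $r_0$, where the right side also counts $B$ itself.

A vertex of $H$ with lexicographically largest profile has $N_0\ge1$. Under an embedding of $H$ into $G$, its image therefore lies in an attached graph. No entry of its profile decreases, contradicting the previous paragraph. ∎

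**Lemma 13.** *For all sufficiently large $n$, there is an $n$-vertex $H$-gadget with parameters $(M,s)$ such that $M/s=\Omega(n^{1/D})$ and every $G_{x,y}$ has diameter at most $2h+1$.*

*Proof.* Choose a prime $q=\Theta(n^{1/D})$ with $h^2q^D+2\le n$. Start with $(\Gamma^B)^H$. It is a union of $M$ copies of $H$, one for each hyperedge. Let $E_i$ and $E_i'$ be the edge sets of the $ab$-piece and the $cd$-piece of hyperedge $i$.

Put into $V_A$ all vertices of the $ab$-pieces, together with the graphs attached to them. Put everything else into $V_B$. Add a hub to each side and join the two hubs. Connect every old vertex to the hub on its side by a new path of length $h$ within that side. There are now at most $h^2M+2$ vertices, and we add leaves at one hub, on its side, to reach $n$.

Apart from the edge between the hubs, only edges in pieces of shared type cross the partition. There are $M/q$ pieces of each shared type. Hence $s\le |E(B)|M/q+1=O(M/q)$.

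If $i\in x\cap y$, the copy of $H$ belonging to hyperedge $i$ survives. It is induced, since every other piece meets it in at most one vertex. If $x\cap y=\emptyset$, Lemma 11 shows that $\Gamma^B_{x,y}$ is $B$-free. This remains true after adding the isolated inner vertices of the deleted pieces. Lemma 12 then shows that $G_{x,y}$ is $H$-free. ∎

Lemmas 5 and 13 prove Theorem 3, for any $c<1/D$.

## 4 Triangular Patterns

In the problem $\mathrm{EdgeTri}$, the input is a subgraph $G'$ of the network, and each node knows its incident edges in $G'$. Each node must determine which of them lie in a triangle of $G'$.

**Theorem 14.** *Let $H$ be triangular and not a tree.*

- *$\mathrm{Sub}(H)$ needs $\Omega(\log n/\log\log n)$ rounds in randomized CONGEST, and at least $n^{1/2-o(1)}$ rounds in deterministic broadcast CONGEST.*
- *$\mathrm{Sub}(H)$ can be solved with $O(1)$ calls to $\mathrm{EdgeTri}$ and $O(1)$ further rounds.*
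- *Suppose the nodes are split between two players, each knowing the edges incident with their nodes, and $s$ edges cross the partition. Then the players can solve $\mathrm{Sub}(H)$ with $O(s+1)$ bits and shared randomness.*

By the last statement, every two-party problem embedded in this way has communication complexity $O(s+1)$. The simulation in Lemma 5 therefore cannot give a superconstant lower bound.

### 4.1 Reduction from the Triangle

**Proposition 15.** *There is a constant $C$ such that, for $Cn^2\le N\le n^3$, an $r$-round algorithm for $\mathrm{Sub}(H)$ on $N$ nodes gives an $O(r)$-round algorithm for $\mathrm{Sub}(K_3)$ on $n$ nodes. The reduction preserves determinism and the broadcast restriction.*

*Proof.* Let $B$ be a 2-connected block of $H$, and let $K$ be a triangle in $B$. It is a maximal clique of a chordal graph, so each component of $B-V(K)$ has at most two neighbors in $K$. By 2-connectivity it has exactly two. Thus $K$ is a skeleton of $B$.

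Given a network $G$, let $\Gamma$ have vertex set $V(G)\times V(K)$, with $(u,i)$ adjacent to $(v,j)$ when $uv\in E(G)$ and $i\ne j$. If $G$ has a triangle, then $(\Gamma^B)^H$ contains $H$.

Otherwise, $\Gamma$ is triangle-free, so every triangle of $\Gamma^B$ lies in a piece. Apply Lemma 8 with $\mathcal O$ and $\mathcal O'$ the vertex sets of triangles. It shows that $\Gamma^B$ is $B$-free, so $(\Gamma^B)^H$ is $H$-free by Lemma 12.

To fix the identifiers, reserve for every pair $u<v$ the constantly many vertices that an edge $uv$ would create. If $uv$ is not an edge, attach them as leaves to a fixed copy of $u$. Add more leaves at a copy of node $1$ to reach $N$ vertices. Lemma 12 permits these leaves.

Node $u$ simulates its three copies, their attached graphs, and their leaves. For an edge $uv$, both $u$ and $v$ simulate the inner vertices of the six corresponding pieces and the graphs attached to them, using the same random bits. In each round, $u$ only needs to tell $v$ the messages its copies send into these pieces. For a broadcast algorithm, these are the same three messages for every $v$. ∎

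Together with the triangle lower bounds in Appendix A, this proves the first part of Theorem 14.

### 4.2 Reduction to Triangles on Edges

We combine color coding [AYZ95] with the elimination of simplicial vertices. Repeated triangle computations also appear in the local-counting method of Censor-Hillel and Ewaied [CE26].

*Proof of the remaining parts of Theorem 14.* Using shared randomness, color each node independently and uniformly by a vertex of $H$. Keep only the edges whose colors are adjacent in $H$. A fixed copy of $H$ receives its own labels as colors with probability $h^{-h}$.

While the pattern has at least two vertices, choose a simplicial vertex $z$. It has degree one or two.

- If its only neighbor is $u$, delete each node of color $u$ that has no remaining neighbor of color $z$.
- If its neighbors are $u,v$, call $\mathrm{EdgeTri}$ on the remaining subgraph with colors $u,v,z$. Delete each edge with colors $u,v$ that lies in no triangle.

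Then delete all nodes of color $z$, and remove $z$ from the pattern. The pattern stays connected and triangular.

A correctly colored copy of the old pattern loses only its vertex $z$. Conversely, every surviving correctly colored copy of the new pattern extends to one of the old pattern. So a node survives to the end exactly when the network has a correctly colored copy of $H$. Surviving nodes accept, and $2h^h$ repetitions give success probability at least $2/3$.

In the two-party setting, a player sees every triangle with at least two vertices on their side. They can thus solve $\mathrm{EdgeTri}$ alone for edges inside their side, and one bit in each direction settles each crossing edge. Reporting deleted nodes also costs $O(1)$ bits per crossing edge. ∎

**Remark 16.** No two-party reduction can make the exponent in Theorem 3 independent of $H$. Let $H$ be the wheel with rim $C_{2\ell}$, where $\ell\ge2$. For a node $z$ of Bob, Alice knows the graph induced by its $d_z$ neighbors on her side. Either this graph contains $C_{2\ell}$, and she has found $H$, or it has $O(d_z^{1+1/\ell})$ edges [BS74], which she sends. Bob does the same. Each player then knows the graph induced by the neighborhood of each of their nodes, at a total cost of $O(s\,n^{1/\ell}\log n)$ bits.

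## 5 Conclusion and Open Problems

Section 3 gives a polynomial lower bound for every pattern with a hole or a $K_4$. Section 4 shows that two-party reductions can go no further, and places every remaining pattern with a cycle between two triangle problems. Our exponent $c$ is very small, and we have not tried to optimize it.

> **Question 3.** Does an $n^{o(1)}$-round algorithm for triangle detection imply one for every triangular pattern? Can the exponent in Theorem 3 be improved to $1/\mathrm{poly}(h)$?

## A Preliminaries

### A.1 Communication and Round Complexity

Deciding whether two subsets of $[M]$ intersect needs $\Omega(M)$ bits of randomized communication [KS92]. Triangle detection needs $\Omega(\log n/\log\log n)$ rounds in randomized CONGEST, even with shared randomness [DW26]. Deterministic broadcast algorithms for it need $n^{1-o(1)}$ rounds [DKO14, RY15].

### A.2 Chordal Graphs

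Every nonempty chordal graph has a *simplicial* vertex, meaning one whose neighbors form a clique. It also has a tree decomposition whose bags are its maximal cliques [Die17].

### A.3 Amalgams

A *retraction* is a homomorphism onto a subgroup that fixes that subgroup pointwise. For groups $P,Q$ with a common subgroup $R$, the *amalgam* $P*_RQ$ is their free product with the two copies of $R$ identified. We use three standard facts [Ser80].

- Both $P$ and $Q$ embed in the amalgam. Homomorphisms on $P$ and $Q$ that agree on $R$ extend to it.
- A product of $\ell\ge1$ elements taken alternately from $P\setminus R$ and $Q\setminus R$ lies in $P$ only if $\ell=1$ and that element is from $P$. The same holds for $Q$.
- The graph whose vertices are the left cosets of $P$ and of $Q$, with an edge $gR$ joining $gP$ to $gQ$, is a tree. It is called the *Bass–Serre tree*.

## B Omitted Proof of Proposition 9

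We build an infinite group whose cosets have the required intersection pattern, and then map it into a matrix group of bounded dimension over $\mathbb F_q$. In this appendix, $G$ denotes a group.

### B.1 Cycles of Cosets

A *bad cycle* of length $m\ge3$ is a sequence of sets $C_1,\dots,C_m$ in which cyclically consecutive sets intersect, and either

- $m=3$ and the three sets have no common element, or
- $m\ge4$ and no other two sets intersect.

A family of subgroups is *$L$-acyclic* if no bad cycle of length at most $L$ consists of left cosets of its members. A bad cycle contains neither a singleton nor the whole group. Adding the trivial subgroup or the whole group to a family therefore preserves this property.

**Lemma 17.** *Let $G=P*_RQ$. Let $\mathcal S$ be a family of subgroups, each of the form $S=\langle S_P,S_Q\rangle$ with $S_P\le P$, $S_Q\le Q$, and $S_P\cap R=S_Q\cap R$. Suppose the groups $S_P$ together with $R$ are $(L+1)$-acyclic in $P$, and likewise in $Q$. Then $\mathcal S$ is $L$-acyclic.*

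*Proof.* An element of $S$ lies in $S_P\cap R$ or is an alternating product of elements of $S_P\setminus R$ and $S_Q\setminus R$. Hence $S\cap P=S_P$ and $S\cap Q=S_Q$.

View the vertices and edges of the Bass–Serre tree as subsets of $G$. A nonempty intersection of a coset of $S$ with a vertex is a coset of $S_P$ or $S_Q$. So, inside one vertex, these intersections and the incident edges form no bad cycle of length at most $L+1$. Also, the edges met by a coset of $S$ form a connected set, since multiplying on the right by an element of $S_P\cup S_Q$ leads to the same or an adjacent edge.

Suppose $C_1,\dots,C_m$ is a bad cycle with $m\le L$. Fix $c_0=c_m\in C_m\cap C_1$, and root the tree at a vertex containing it. Every group element lies in exactly one edge. Define its *depth* as the depth of the upper end of that edge. For $1\le i<m$, choose $c_i\in C_i\cap C_{i+1}$ of minimum depth.

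If all depths are zero, intersecting with the root gives a bad cycle there, a contradiction. Otherwise, take a point of maximum depth. Let $\Pi$ be the upper end of its edge, and let $W$ be the edge from $\Pi$ to its parent. The set $\Pi\setminus W$ consists exactly of the elements whose upper end is $\Pi$.

Let $c_i,\dots,c_j$ be a maximal consecutive run in $\Pi\setminus W$, where $1\le i\le j<m$. By maximality of the depth, the upper ends for $c_{i-1}$ and $c_{j+1}$ lie outside the subtree rooted at $\Pi$. Hence both $C_i$ and $C_{j+1}$ meet $W$.

Choose $i\le l<l'\le j+1$ so that $C_l$ and $C_{l'}$ meet $W$, but no set between them does. Write $D_r=C_r\cap\Pi$, and consider
$$W,\ D_l,\ \dots,\ D_{l'}.$$
Cyclically consecutive sets intersect, and the length is at most $m+1$.

If $l'=l+1$, this is a bad cycle, because a common element would have smaller depth than $c_l$. If $l'>l+1$, it is a bad cycle unless $(l,l')=(1,m)$ and $D_1\cap D_m\ne\emptyset$. In that last case, $D_1,\dots,D_m$ is a bad cycle. Each possibility is a contradiction inside $\Pi$. ∎

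**Lemma 18.** *Let $\mathcal S$ be $L$-acyclic in $G$, with $L\ge3$. Let $\pi$ be a homomorphism whose kernel contains no nontrivial product of at most $L$ elements of $\bigcup\mathcal S$. Then $\pi(\mathcal S)$ is $L$-acyclic in $\pi(G)$. Moreover, $\pi$ is injective on each member, and $\pi(S)\cap\pi(S')=\pi(S\cap S')$ for $S,S'\in\mathcal S$.*

*Proof.* The last two claims involve products of at most two elements. For the first, consider a bad cycle of cosets $\bar C_i$ of $\pi(S_i)$, of length $m\le L$. Choose $\bar c_i\in\bar C_i\cap\bar C_{i+1}$, with indices modulo $m$, and write $\bar c_{i-1}^{-1}\bar c_i=\pi(s_i)$ with $s_i\in S_i$.

Then $\pi(s_1\cdots s_m)=1$, so $s_1\cdots s_m=1$. Lift $\bar c_0$ to $c_0$ and put $c_i=c_{i-1}s_i$. The cosets $c_iS_i$ intersect cyclically and map onto the $\bar C_i$. Any further intersection among them would survive under $\pi$, so they form a bad cycle in $G$. ∎

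### B.2 Representations of Bounded Dimension

Our groups depend on the prime $q$. Let $\Sigma$ be a generating set of $G$ that contains $1$ and is closed under inverses. Call $(G,\Sigma)$ *bounded* if, for every $L$, there is a homomorphism $G\to\mathrm{GL}_d(\mathbb F_q)$, with $d$ independent of $q$, whose kernel contains no nontrivial product of at most $L$ elements of $\Sigma$.

The next proof adapts the classical Magnus embedding $x\mapsto1+X$.

**Lemma 19.** *Let $(P,\Sigma_P)$ and $(Q,\Sigma_Q)$ be bounded. Suppose both groups retract onto a common subgroup $R$, and the retractions map $\Sigma_P$ and $\Sigma_Q$ into $\Sigma_P\cap\Sigma_Q$. Then $(P*_RQ,\Sigma_P\cup\Sigma_Q)$ is bounded.*

*Proof.* The two retractions extend to a retraction $\rho$ of the amalgam onto $R$. Let $N_P$ and $N_Q$ be their kernels. Given $L$, take $d$-dimensional representations $\pi_P,\pi_Q$ as in the definition, for length $2L^2$.

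Let $\mathcal M_P$ and $\mathcal M_Q$ be two copies of the algebra of $d\times d$ matrices. Let $\Lambda$ be the direct sum of $\mathbb F_q\cdot1$ and all alternating tensor products of $\mathcal M_P,\mathcal M_Q$ of lengths $1,\dots,L$. Multiply tensors by concatenation, merging two adjacent factors from the same copy by matrix multiplication, and set tensors longer than $L$ to zero. Such tensors span an ideal, so $\Lambda$ is an associative algebra. Its unit $1$ is distinct from the identity matrices $I$, and its dimension is independent of $q$.

For $p\in N_P$, put $X_p=\pi_P(p)-I\in\mathcal M_P$. Then $(1+X_p)(1+X_{p'})=1+X_{pp'}$. For $r\in R$, let $\alpha_r$ be the automorphism of $\Lambda$ that conjugates each factor by $\pi_P(r)$ or $\pi_Q(r)$, according to its copy. Since $\alpha_r(X_p)=X_{rpr^{-1}}$, the formula
$$(pr)\cdot\lambda=(1+X_p)\,\alpha_r(\lambda)\qquad(p\in N_P,\ r\in R)$$
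defines a linear action of $P$ on $\Lambda$. Define an action of $Q$ in the same way. The two agree on $R$, so the amalgam acts on $\Lambda$.

Let $g=s_1\cdots s_L\ne1$ with $s_j\in\Sigma_P\cup\Sigma_Q$. If $\rho(g)\ne1$, then $\pi_P(\rho(g))\ne I$. Otherwise, put $r_j=\rho(s_1\cdots s_j)$ and write
$$g=\prod_{j=1}^{L}r_{j-1}s_jr_j^{-1}.$$
Each factor lies in $N_P$ or $N_Q$ and is a product of at most $2L$ generators of $P$ or $Q$, respectively. Repeatedly delete trivial factors and merge neighbors from the same kernel. This gives $g=p_1\cdots p_\ell$, with $1\le\ell\le L$, where the factors are nontrivial, alternate between the kernels, and each use at most $2L^2$ generators.

Every $X_{p_j}$ is therefore nonzero. The component of $g\cdot1$ of length $\ell$ is $X_{p_1}\otimes\cdots\otimes X_{p_\ell}\ne0$, so $g$ acts nontrivially. The direct sum of this action and $\pi_P\circ\rho$ is the required representation. ∎

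### B.3 The Construction

Write $V(K)=\{a,b,w_1,\dots,w_t\}$, and fix $L=h+2t+1$.

***The finite groups.*** Let $X,Y$ be finite groups with faithful representations over $\mathbb F_q$ of dimension independent of $q$. Apply Lemma 19 with $R=1$, generating set $X\cup Y$, and length $L$. Let $X\circledast Y$ be the image of $X*Y$ in $\mathrm{GL}_d(\mathbb F_q)\times X\times Y$, using the resulting representation and the two natural retractions.

This finite group again has a faithful representation of dimension independent of $q$. It is generated by $X$ and $Y$, and it retracts onto each while killing the other. By Lemmas 17 and 18, the union of $(L'+1)$-acyclic families in $X$ and $Y$ is $L'$-acyclic in $X\circledast Y$, for $3\le L'\le L$.

Let $A_i$ be cyclic of order $q$ if $aw_i\in E(K)$, and trivial otherwise. Define $A_i'$ in the same way from $bw_i$. These groups have faithful two-dimensional unipotent representations. Put $U_{t+1}=U'_{t+1}=1$ and
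$$U_i=A_i\circledast U_{i+1},\qquad U_i'=A_i'\circledast U'_{i+1},\qquad W_i=A_i\circledast A_i'.$$
Write $U'=U'_1$. The following families are $(L-t)$-acyclic:

- $\{A_i,\dots,A_t,U_{i+1}\}$ in $U_i$;
- $\{A'_1,\dots,A'_t\}$ in $U'$;
- $\{A_i,A_i'\}$ in $W_i$.

Each of these groups retracts onto any one of its cyclic factors while killing the others.

***The amalgams.*** For $1\le i\le t+1$, let $G_i$ be the free product of $U_i,U',W_i,\dots,W_t$, with the two copies of $A_j$ identified, and the two copies of $A_j'$ identified, for every $j\ge i$. Thus $G_{t+1}=U'$. For $i\le t$, put
$$P_i=U_i*_{A_i}W_i,\qquad R_i=U_{i+1}*A_i'.$$

Killing $A_i$ defines a map $P_i\to R_i$. There is also a map $G_{i+1}\to R_i$ that fixes $U_{i+1}$, retracts $U'$ onto $A_i'$, and retracts $W_j$ onto $A_j$ for $j>i$. These maps are left inverses of the natural maps from $R_i$. So $R_i$ embeds in both groups as a retract. Comparing presentations gives
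$$G_i=P_i*_{R_i}G_{i+1}.$$

Equip each group with the union of its defining finite groups as generating set. Lemma 19 shows that $P_i$ is bounded, using the retractions onto $A_i$. Both retractions onto $R_i$ send generators into $U_{i+1}\cup A_i'$. By downward induction, Lemma 19 shows that every $G_i$ is bounded.

**Lemma 20.** *The family $\{U_1,U',W_1,\dots,W_t\}$ is $h$-acyclic in $G_1$.*

*Proof.* First apply Lemma 17 to $P_i=U_i*_{A_i}W_i$ with the pairs
$$(U_i,A_i),\quad(A_i,W_i),\quad(1,A_i'),\quad(A_j,1)\ \ (j>i),\quad(U_{i+1},A_i').$$
In the first two pairs both groups meet $A_i$ in $A_i$, and in the others both meet it trivially. Hence
$$\{U_i,\ W_i,\ A_i',\ A_{i+1},\dots,A_t,\ R_i\}\tag{1}$$
is $(L-t-1)$-acyclic in $P_i$.

We show by downward induction that
$$\mathcal S_i=\{U_i,U'\}\cup\{W_j:j\ge i\}\cup\{A_j',\ \langle U_i,A_j'\rangle:j<i\}$$
is $(h+i-1)$-acyclic in $G_i$. For $i=t+1$, this follows from the property of $U'$. For the inductive step, apply Lemma 17 to $P_i*_{R_i}G_{i+1}$ with the following data.

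| Member of $\mathcal S_i$ | Subgroup of $P_i$ | Subgroup of $G_{i+1}$ | Intersection with $R_i$ |
|---|---|---|---|
| $U_i$ | $U_i$ | $U_{i+1}$ | $U_{i+1}$ |
| $U'$ | $A_i'$ | $U'$ | $A_i'$ |
| $W_i$ | $W_i$ | $A_i'$ | $A_i'$ |
| $W_j$, $j>i$ | $A_j$ | $W_j$ | $A_j$ |
| $A_j'$, $j<i$ | $1$ | $A_j'$ | $1$ |
| $\langle U_i,A_j'\rangle$, $j<i$ | $U_i$ | $\langle U_{i+1},A_j'\rangle$ | $U_{i+1}$ |

In each row, both middle groups contain the last group and are mapped onto it by the retraction. This verifies the last column.

Up to the trivial group, the second column and $R_i$ belong to (1), which is $(h+t)$-acyclic. The third column and $R_i$ belong to $\mathcal S_{i+1}$, which is $(h+i)$-acyclic. Lemma 17 completes the induction, and $\mathcal S_1$ is the stated family. ∎

*Proof of Proposition 9.* The group $G_1$ retracts onto $U_1$ by killing all $A_j'$, onto $U'$ by killing all $A_j$, and onto $W_i$ by killing all cyclic factors of index other than $i$. These retractions give
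$$U_1\cap W_i=A_i,\qquad U'\cap W_i=A_i',\qquad U_1\cap U'=1,\qquad W_i\cap W_j=1\quad(i\ne j).$$

Since $G_1$ is bounded, there is a map $\pi:G_1\to\mathrm{GL}_d(\mathbb F_q)$, with $d$ independent of $q$, to which Lemma 18 applies with length $h$. It preserves these intersections and the acyclicity in Lemma 20.

Take the left cosets of $\pi(U_1)$, $\pi(U')$, and $\pi(W_i)$ in $\pi(G_1)$ as the vertices of types $a$, $b$, and $w_i$. Each element of $\pi(G_1)$ gives the hyperedge of the $k$ cosets containing it. Distinct elements give distinct hyperedges, since $\pi(U_1)\cap\pi(U')=1$. There are at most $q^{d^2}$ of them.

The number of hyperedges containing two intersecting cosets is the order of the intersection of their subgroups. This gives property 1. A triangle of the shadow in no hyperedge, or a hole of length at most $h$, would be a bad cycle of cosets. This gives properties 2 and 3. ∎
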